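\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate,hyperref}
\usepackage[top=30mm,right=25mm,bottom=30mm,left=25mm]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}
\numberwithin{equation}{section}

\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\GC}{\mathbf{G}}
\newcommand{\TC}{\mathbf{T}}
\newcommand{\XC}{\mathbf{X}}
\newcommand{\LC}{\mathbf{L}}
\newcommand{\bp}{\begin{proof}}
\newcommand{\enp}{\end{proof}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\SL{{\rm SL}}
\def\SU{{\rm SU}}
\def\GL{{\rm GL}}
\def\GU{{\rm GU}}
\def\Sp{{\rm Sp}}
\def\Spin{{\rm Spin}}

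\begin{document}

\title[Hall-Higman type theorems for arbitrary elements]{Hall-Higman type theorems for arbitrary elements of exceptional groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a non-trivial irreducible cross-characteristic representation of a universal quasi-simple group of exceptional Lie type, the minimum polynomial degree of every element equals its order modulo the center. The only groups for which this fails are $G_2(3)$ and ${}^3D_4(2)$, and for them it holds for all semisimple elements.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Hall and Higman \cite{HH} bounds from below the minimum polynomial degree of a $p$-element of a $p$-solvable linear group. Tiep and Zalesski \cite[Theorem 1.1]{TZ2} obtained an analogue for the groups of types ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, $G_2$ and ${}^3D_4$. In a non-trivial irreducible cross-characteristic representation of such a group, a semisimple element $g$ of prime power order has minimum polynomial of degree $|g|$, with one possible exception in ${}^2F_4(8)$. In this paper we treat all ten families of exceptional groups, and elements which need be neither semisimple nor of prime power order.

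\begin{theo}\label{main}
Let $G=\GC^{\Fr}$ be a quasi-simple group of type
$${}^2B_2,\ {}^2G_2,\ {}^2F_4,\ G_2,\ {}^3D_4,\ F_4,\ E_6,\ {}^2E_6,\ E_7\ \mbox{ or }\ E_8,$$
where $\GC$ is simply connected of characteristic $r$. Let $\phi$ be a non-trivial irreducible representation of $G$ over an algebraically closed field of characteristic $\ell\neq r$. Let $g\in G$, and if $G$ is $G_2(3)$ or ${}^3D_4(2)$ assume that $g$ is semisimple. Then the minimum polynomial degree of $\phi(g)$ equals the order of $g$ modulo $Z(G)$.
\end{theo}

Both exceptions are genuine, see \cite{Atlas}. The group ${}^3D_4(2)$ has a character of degree $26$ and elements of order $28$. In the complex representation of $G_2(3)$ of degree $14$, the cube of an element $g$ of order $9$ has trace $-4$, hence a $2$-dimensional fixed space, so $g$ has at most $8$ eigenvalues.

The proof also covers elements inducing diagonal automorphisms (Theorem \ref{red}). We do not consider exceptional covers, nor the groups ${}^2B_2(2)$, ${}^2G_2(3)$, $G_2(2)$, ${}^2F_4(2)$ and their derived subgroups.

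\begin{corol}
Let $G\neq G_2(3),{}^3D_4(2)$ be as in Theorem {\rm \ref{main}}, and let $V$ be a non-trivial irreducible cross-characteristic module for $G/Z(G)$. Then the restriction of $V$ to any cyclic subgroup has the regular module as a direct summand. In particular, every element has eigenvalue $1$ on $V$.
\end{corol}

Besides \cite{TZ2}, the following cases of Theorem \ref{main} were studied before. All concern $p$-elements.

\begin{enumerate}[\rm(i)]
\item Sylow $p$-subgroups are cyclic and $\ell\in\{0,p\}$ \cite{Z2}.

\item Sylow $p$-subgroups are cyclic and $\ell\neq p$ \cite[Theorem B]{TZ3}. There the possibility of degree $|g|-1$ is left open for certain elements of $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$. Theorem \ref{main} rules it out.

\item The element $g$ is unipotent of order $r$ \cite{Z1}, or has prime order and $\ell=0$ \cite{Z3}.
\end{enumerate}

For elements of parabolic subgroups we use the action on the unipotent radical, as Di Martino and Zalesski \cite{DZ1} did for $p$-elements of classical groups. Any other element lies in an elliptic maximal torus. Most such tori normalize a small subgroup, which allows us to return to a parabolic subgroup (see Lemma \ref{rank1}). For the remaining tori of $E_8(q)$ and ${}^2F_4(q)$ we estimate Brauer characters by means of Green functions, so no decomposition numbers of these groups are needed. From \cite{TZ2} we use the main theorem for $G_2(3)$ and ${}^3D_4(2)$, and the values of Brauer characters on the cyclic Hall tori of ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^3D_4(q)$.

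\medskip
{\bf Notation.} Throughout, $q$ is a power of the prime $r$, and $F$ is an algebraically closed field of characteristic $\ell\neq r$. We write $o(g)$ for the order of $g$ modulo the center of the ambient group, and $\deg(g|V)$ for the minimum polynomial degree of $g$ on $V$. The Brauer character of $V$ is denoted by $\phi$, and $\Phi_d$ is the $d$-th cyclotomic polynomial. We write $g=su$ for the Jordan decomposition. If $u\neq1$ then $u_0$ is an element of order $r$ in $\lan u\ran$.

For an $r$-group $A$ we have $V=V^A\oplus[V,A]$. If $\chi$ is a linear character of $A$, then $V_\chi$ is its eigenspace, and $\chi$ {\it occurs} if $V_\chi\neq0$. When $A$ is an $\FF_q$-space, we identify its characters with linear functionals through a fixed non-trivial character of $\FF_q$. A functional which is non-zero at $a$ can be rescaled so that the character takes a given value $\zeta$ at $a$, where $\zeta^r=1$, unless $q=r$ and $\zeta=1$. For groups of Lie type we follow \cite{C2}.

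\section{Preliminaries}

Let $Z\leq C$ be finite abelian groups, and let $V$ be an $FC$-module on which $Z$ acts by a scalar character $\omega$. In applications $Z$ is the center of the ambient group. The letter $\lam$ always denotes a homomorphism $C\to F^\times$ extending $\omega$. For $Z\leq K\leq C$ put
$$N_\lam(K)=\sum_{c\in K/Z}\lam(c)^{-1}c.$$
The algebra $FC/(z-\omega(z):z\in Z)$ is self-injective of dimension $|C:Z|$, and the elements $N_\lam(C)$ span its minimal ideals. So the following are equivalent: this algebra is faithful on $V$; its regular module is a summand of $V$; $N_\lam(C)V\neq0$ for all $\lam$. In this case we say that $C$ is {\it full} on $V$. For $C=\lan g\ran Z$ it means that $\deg(g|V)=|C:Z|$. Fullness passes to subgroups, from a subquotient of $V$ to $V$, and to outer tensor products.

Lemmas \ref{easy}(ii) and \ref{orbit}(ii) are variants of \cite[Lemmas 2.12 and 2.10]{TZ1}.

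\begin{lemma}\label{easy}
\begin{enumerate}[\rm(i)]
\item Let $C=\lan g\ran Z$ and $Z\leq K\leq C$. If $\deg(g|V)>|C:Z|-|C:K|$, then $K$ is full on $V$.
\item Let $x,y$ be invertible matrices with $x^n,y^n$ scalar. If $\deg x+\deg y>n$, then $\deg(x\otimes y)=n$.
\end{enumerate}
\end{lemma}

\bp (i) The ideal generated by $N_\lam(K)$ has dimension $|C:K|$.

(ii) We may assume that $x^n=1$ and $y^n=1$. If $\zeta^n=1$, then $\sum_i\zeta^{-i}x^i\otimes y^i$ is the image of a non-degenerate tensor in $FC_n\otimes FC_n$. A non-degenerate bilinear form in dimension $n$ does not vanish on a pair of subspaces whose dimensions sum to more than $n$. So this image is non-zero.\enp

\begin{lemma}\label{orbit}
\begin{enumerate}[\rm(i)]
\item Let $C$ normalize an $r$-group $A$ acting on $V$, and let $K$ be the stabilizer in $C$ of a linear character $\chi$ of $A$. If $x\in V_\chi$ and $N_\lam(K)x\neq0$, then $N_\lam(C)x\neq0$.
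\item Let $v\in\GL(V)$ with $v^{r^a}=\zeta$ scalar. Suppose that for each $i<a$ some commutator $[v^{r^i},x]$, $x\in \GL(V)$, is a scalar of order $r$. Then every $r^a$-th root of $\zeta$ is an eigenvalue of $v$.
\end{enumerate}
\end{lemma}

\bp (i) The $V_\chi$-component of $N_\lam(C)x$ is $N_\lam(K)x$. (ii) For $i<a$ the spectrum of $v^{r^i}$ is invariant under multiplication by $r$-th roots of unity. Use downward induction on $i$.\enp

The next lemma rests on the count of the dimension of a centralizer used in \cite{HH}.

\begin{lemma}\label{heis}
Let $E\leq\GL(V)$ be an $r$-group with $Z(E)$ scalar and $W=E/Z(E)$ elementary abelian. Let $k\in\GL(V)$ induce an automorphism of $E$ of order $N$. Put $\sigma=\sum|[W,k^i]|^{-1}$, the sum over those $0<i<N$ for which $k^i$ is non-trivial on $W$. Then $\deg k\geq N/(1+\sigma)$. In particular, $\deg k\geq N$ if $(N-1)\sigma<1$.
\end{lemma}

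\bp Write $V=V_1\otimes V_2$ and $k=k_1\otimes k_2$, with $V_1$ irreducible for $E$. Then $\deg k\geq\deg k_1$ and $(\dim V_1)^2=|W|$. Coset representatives of $Z(E)$ form a basis of ${\rm End}\,V_1$ on which $k_1$ acts monomially. So the dimension of the centralizer of $k_1$ is the number of orbits of $\lan k\ran$ on $W$ whose point stabilizers fix the corresponding basis elements. This number is $N^{-1}\sum_{0\leq i<N}t_i$, where $t_i=|C_W(k^i)|$ if $k^i$ centralizes the preimage of $C_W(k^i)$, and $t_i=0$ otherwise. Hence it is at most $|W|(1+\sigma)/N$. On the other hand, the Jordan form and the Cauchy--Schwarz inequality show that the centralizer has dimension at least $(\dim V_1)^2/\deg k_1$.\enp

\begin{lemma}\label{rank1}
Let $H$ be a finite group with a split BN-pair of rank $1$ in characteristic $r$, with $B=U\rtimes S$, $S$ abelian, and let $n\in N\smallsetminus S$. Let $C\leq H$ be abelian, with $K=C\cap B$ central in $H$. If $V$ is an $FH$-module and $N_\lam(C)V=0$, then $[S,n]$ acts trivially on $N_\lam(K)V^U$.
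\end{lemma}

\bp Let $e=|U|^{-1}\sum_{x\in U}x$. The $H$-module $N_\lam(K)V$ is annihilated by
$$y=e+\sum_{1\neq c\in C/K}\lam(c)^{-1}ece.$$
If $c\notin K$ then $c\in USnU$, so $d\cdot ece=ece\cdot d^n$ for all $d\in S$. Therefore $dy-yd^n=(d-d^n)e$ annihilates $N_\lam(K)V$.\enp

Let $s$ be a semisimple linear transformation of an $\FF_q$-space $A$. Call a functional $\chi$ {\it generic} if it is non-zero on every homogeneous component of $A$. If $\chi$ is generic and is an eigenvector of $s^i$, then $s^i$ is scalar on $A$. In particular, the stabilizer of $\chi$ in $\lan s\ran$ acts trivially on $A$. For this last conclusion the component $C_A(s)$ may be ignored. We shall often use the fact that a group is not the union of two proper subgroups.

\begin{lemma}\label{quad}
\begin{enumerate}[\rm(i)]
\item A cyclic group of affine transformations of a finite affine space has a regular orbit.
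\item Let $s$ be a semisimple similitude of a quadratic space over $\FF_q$ of dimension at least $5$, whose bilinear form is non-degenerate. For every $b\in\FF_q$ there is a vector $y$ of norm $b$ such that $(y,\cdot)$ is generic.
\end{enumerate}
\end{lemma}

\bp (i) Embed the space as a hyperplane $f=1$ in a linear representation, with $f$ invariant. In each primary component choose a vector whose annihilator is that of the component. In the component of the eigenvalue $1$ we can also have $f=1$. The sum of these vectors has trivial stabilizer.

(ii) We need $y$ to have non-zero projection to every homogeneous component. The space is an orthogonal sum of blocks, each of which is a single component or a pair of totally singular components. The permitted vectors of a block have all norms if its dimension is at least $3$, and all non-zero norms if its dimension is $2$. At most two blocks have dimension $1$. So if all blocks have dimension at most $2$, then two of them have dimension $2$, and there are at least three blocks, which forces $q>2$. Then $\FF_q^\times+\FF_q^\times=\FF_q$.\enp

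\begin{lemma}\label{four}
Let a finite group $L$ act on an elementary abelian $r$-group $A$. Let $\Omega$ be an orbit of non-trivial characters, and let $\widehat\Omega(a)$ be the mean of their complex values at $a$.
\begin{enumerate}[\rm(i)]
\item $|\widehat\Omega(a)|^2\leq|A|/(|\Omega|\,|a^L|)$.
\item Suppose that $|\widehat\Omega(a)|\leq\kappa$ for all $a\neq1$. The proportion of $\chi\in\Omega$ trivial on a subgroup $B$ is at most $\kappa+|B|^{-1}$. The proportion taking a given value at a given $a\neq1$ is at least $(1-(r-1)\kappa)/r$.
\end{enumerate}
\end{lemma}

\bp The function $\widehat\Omega$ is $L$-invariant, so (i) follows from Parseval's identity. Part (ii) follows from the orthogonality relations for $B$ and for $\lan a\ran$.\enp

\begin{lemma}\label{primes}
The order of a semisimple element of a reductive group of rank at most $7$ over $\FF_q$ has at most $2q-1$ prime divisors.
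\end{lemma}

\bp The order divides $f(q)$, where $f$ is a product of distinct cyclotomic polynomials and $\deg f\leq7$. Now $f(2)\leq651<3\cdot5\cdot7\cdot11$, $f(3)\leq4^7<2\cdot5\cdot7\cdot11\cdot13\cdot17$, and $f(q)\leq(q+1)^7<(2q+1)!$ for $q\geq4$.\enp

\section{Tori whose non-central elements are regular}\label{secT}

In this section $(H,T)$ is one of the following pairs.

\begin{enumerate}[\rm(a)]
\item $H=\GL^\ep_p(q)$ with $p\in\{3,5\}$ and $(p,q)\neq(3,2)$, and $T$ is a Singer torus, of order $q^p-\ep$.
\item $H$ is a simple group ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$ or ${}^3D_4(q)$, and $T$ is a maximal torus of order $q\pm\sqrt{2q}+1$, $q\pm\sqrt{3q}+1$, $q^2+q+1\pm(q+1)\sqrt{2q}$ or $\Phi_{12}(q)$, respectively.
\item $H=E_8(q)$, and $T$ is a maximal torus of order $\Phi_{15}(q)$, $\Phi_{20}(q)$ or $\Phi_{30}(q)$, prime to $5$.
\end{enumerate}

Put $Z=Z(H)$, $n=|T:Z|$, $N=N_H(T)$ and $e=|N:T|$. The groups $T$ and $N/T$ are cyclic, and the elements of $T\smallsetminus Z$ are regular with centralizer $T$. A character of $T$ is either in general position or extends to a linear character of $H$. Put $R=T$, except that in case (a) with $\ell=p$ dividing $n$ we let $R$ be the subgroup of index $p$ in $T$.

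Let $U$ be a Sylow $r$-subgroup of $H$ and let $Q_T$ be the Green function of $T$. For a class function $f$ on the unipotent elements put
$$a(f)=\frac{|T|}{|H|}\sum_{v\ {\rm unipotent}}f(v)Q_T(v).$$
For an ordinary character $\chi$ and $t\in T\smallsetminus Z$ we have, by \cite[Ch.~7]{C2},
\begin{equation}\label{DL}
\chi(t)=\sum_\theta(\chi,R_{T,\theta})\theta(t),\qquad a(\chi)=\sum_\theta(\chi,R_{T,\theta}).
\end{equation}
The three cases in the next proof are those of \cite[Lemma 3.7]{TZ2}. For $\ell$-elements compare \cite{Z2}.

\begin{lemma}\label{TI}
Let $V$ be an irreducible $FH$-module of dimension greater than $1$, let $R=\lan g\ran$ and $n'=|R:Z|$. Then one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\deg(g|V)=\min(n',\dim V)$;
\item $\ell\nmid n'$, $\deg(g|V)=n'-1$, $\phi$ is unipotent up to a linear character, and $\phi(1)=-(n'-1)a(\phi)$.
\end{enumerate}
\end{lemma}

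\bp The character $\phi$ is an integral combination of the ordinary characters of its block. By \cite{BM}, the $\theta$ for which $R_{T,\theta}$ has a constituent in this block have $N$-conjugate $\ell'$-parts. After a twist by a linear character, \eqref{DL} leaves three possibilities for $\phi$ on the $\ell'$-elements of $R\smallsetminus Z$:
\begin{enumerate}[\rm(1)]
\item $\phi$ vanishes;
\item $\phi$ is the reduction of $\pm R_{T,\theta}$ for an $\ell'$-character $\theta$ in general position, and equals $\pm\sum_{w\in N/T}\theta^w$;
\item $\phi$ is unipotent and takes the constant value $a(\phi)$.
\end{enumerate}
Suppose that $\ell\nmid n'$. Then $\phi|_R$ is a multiple of the sum of the $n'$ characters $\lam$, plus $0$, $\pm\sum\theta^w$ or $a(\phi)\cdot1_R$, respectively. The lemma follows in this case.

Suppose that $\ell\mid n'$. Then $R=T$, the Sylow $\ell$-subgroup $T_\ell$ of $T$ is a TI Sylow subgroup of $H$ with normalizer $N$, and $e\mid(\ell-1)$. By the Green correspondence, $V|_N$ has at most one non-projective indecomposable summand. It is a quotient of a projective indecomposable module, and $N/T$ is cyclic. So a generator of $T_\ell$ has at most one non-projective Jordan block on each eigenspace $V_\mu$ of $T_{\ell'}$, and the $\mu$ for which there is such a block are $N$-conjugate. Hence
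$$\deg(g|V)=\sum_\mu\min(\dim V_\mu,|T_\ell|).$$
The numbers $\dim V_\mu$, for $\mu$ extending the central character, differ by at most $e$. This is clear in (1) and (2). In (3) the Brauer tree shows that $\phi$ is a sum of distinct unipotent characters with signs, so $|a(\phi)|\leq(R_{T,1},R_{T,1})=e$. If $\dim V_\mu<|T_\ell|<\dim V_\nu$, then neither dimension is divisible by $|T_\ell|$. Then $\mu$ and $\nu$ are conjugate, which is absurd. So (i) holds.\enp

Call a module for $\GL_3(q)$ {\it non-degenerate} if some linear character of $U$ that is non-trivial on both simple root subgroups occurs in it. Call a module for $\GU_p(q)$ {\it non-degenerate} if a non-trivial linear character of the unipotent radical of the stabilizer of an isotropic point occurs in it.

\begin{lemma}\label{singer}
Let $H=\GL_p^\ep(q)$ be as in {\rm (a)}, and let $V,g,n'$ be as in Lemma {\rm \ref{TI}}.
\begin{enumerate}[\rm(i)]
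\item We have $\deg(g|V)\geq n'-2$, and every proper subgroup of $R$ containing $Z$ is full on $V$.
\item Let $H\neq\GL_5(q)$. If $R\neq T$, or if $V$ is non-degenerate, then $R$ is full on $V$.
\end{enumerate}
\end{lemma}

\bp Put $D=(\phi(1)+(n-1)a(\phi))/n$. In case (ii) of Lemma \ref{TI} we have $D\leq0$, with equality only if $R=T$. The identities below are linear in the restriction of $\phi$ to unipotent elements. So it suffices to check them on the unipotent characters, whose restrictions form a basis.

Let $p=3$. Put $n_0=\dim V^U$, and let $n_2$ be the multiplicity of a regular linear character of $U$. For $\ep=+$ let $n_1$ be the multiplicity of a non-trivial non-regular one. For $\ep=-$ we have $D=n_0+(q-1)n_2$. For $\ep=+$ we have
$$\phi(1)=n_0+(n-3)n_1+(q-1)^2(q+1)n_2,\quad a(\phi)=n_0-3n_1+3n_2,\quad D=n_0-2n_1+(q+1)n_2.$$
Here $n_0=n_2=0$ is impossible. Indeed, then $n_1>0$, and $V$ lies in the Harish-Chandra series of a cuspidal module of $\GL_2(q)\times\GL_1(q)$. The induced module is irreducible, as its endomorphism algebra is $F$, and it has $n_2>0$.

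It follows that $\dim V\geq n-2$ for $\GL_3(q)$. The same holds for the other groups by \cite{LS,GT}. As $n$ is odd, (i) follows from Lemmas \ref{TI} and \ref{easy}(i).

The displayed formula for $\ep=+$, and the lengths of orbits of linear characters for $\ep=-$, show that $\dim V\geq n$ if $V$ is non-degenerate. So for (ii) we need only exclude Lemma \ref{TI}(ii). For $\GU_3(q)$ the formula for $D$ does this. For $\GL_3(q)$ with $R\neq T$, the number $\phi(1)+(n/3-1)a(\phi)$ is a combination of $n_0$ and $n_2$ with positive coefficients, so it is non-zero. If $R=T$, then $\phi$ is a constituent of the reduction of a unipotent character, so $n_1\leq1$, and $n_2\geq1$ gives $D>0$.

Let $H=\GU_5(q)$. Put $f_1=\dim V^U$. Let $f_2,f_3$ be the inner products of the Harish-Chandra restrictions of $\phi$ to $\GL_2(q^2)\times\GU_1(q)$ and $\GL_1(q^2)\times\GU_3(q)$ with their Gelfand-Graev characters. Let $f_4,f_5,f_6$ be the inner products of $\phi$ with the generalized Gelfand-Graev characters of the classes $(3,2)$, $(4,1)$, $(5)$. All $f_i$ are non-negative. For unipotent characters, $f_4,f_5,f_6$ are up to sign Kostka polynomials evaluated at $-q$ \cite{Ka}, and we obtain:
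$$\begin{array}{|c|c|c|cccccc|c|}\hline
\chi&\chi(1)&a(\chi)&f_1&f_2&f_3&f_4&f_5&f_6&D\\ \hline
(5)&1&1&1&0&0&0&0&0&1\\
(4,1)&n-1&-1&0&0&0&0&0&0&0\\
(3,2)&q^2n&0&1&1&0&0&0&0&q^2\\
(3,1^2)&q^3(n+q^2)&-1&2&1&1&0&0&0&q^3+q\\
(2^2,1)&q^4n&0&1&0&1&1&0&0&q^4\\
(2,1^3)&q^5(n-1)&1&0&0&0&q&1&0&q^5-q\\
(1^5)&q^{10}&1&1&1&1&q^2&q&1&q^6+q^5-q\\ \hline
\end{array}$$
Therefore
$$D=f_1+(q^2-1)f_2+(q-1)(q^2+1)(f_3+qf_4+qf_5)+(q^5-q^3+q^2-2q+1)f_6.$$
So $D\geq0$. If $D=0$, then on unipotent elements $\phi$ is a multiple of the Weil character $(4,1)$, which is degenerate.\enp

In cases (b) and (c) we have $\dim V\geq n$ by \cite{LS} (for ${}^2B_2(8)$ the bound is $14$). So $T$ is full on $V$ unless Lemma \ref{TI}(ii) holds. In that case $a(\phi)\leq-2$, so $\phi$ does not lift to characteristic $0$.

\begin{lemma}\label{green}
Let $(H,T)$ be as in {\rm (b)} or {\rm (c)}, and suppose that $T$ is not full on a non-trivial irreducible module $V$. Let $\eta$ be the character of $U$ on $[V,U]$ and let $T_0$ be a maximally split torus. Then $(\eta,\eta)_U>|T_0|\phi(1)^2/(en^3)$.
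\end{lemma}

\bp Put $c=\dim V^U$, so that $\eta=\phi-c$ on $U$. As $a(1_H)=1$, Lemma \ref{TI}(ii) gives $|a(\phi-c)|>\phi(1)/n$. We have $|H|^{-1}\sum_vQ_T(v)^2=e/n$, and $1_U^H(v)\geq|T_0|$ for unipotent $v$. By the Cauchy--Schwarz inequality,
$$|a(\phi-c)|^2\leq\frac{en}{|H|}\sum_v|\phi(v)-c|^2\leq\frac{en}{|T_0|}(\eta,\eta)_U.\qedhere$$
\enp

\begin{propo}\label{hall}
In cases {\rm (b)} and {\rm (c)}, $T$ is full on every non-trivial irreducible $FH$-module.
\end{propo}

\bp The group ${}^2F_4(q)$ is postponed to Lemma \ref{2f4T}. Suppose that $T$ is not full, so that $\phi$ is unipotent, non-liftable and $\phi(1)=-(n-1)\phi(t)$ for $1\neq t\in T$.

For ${}^3D_4(q)$ this contradicts \cite[Lemma 8.4]{TZ2}, by which $-\phi(t)n<\phi(1)$. For the Suzuki and small Ree groups, the non-liftable characters are listed in the proofs of \cite[Lemmas 6.1 and 6.2]{TZ2}. For ${}^2B_2(q)$ the only one has degree $q^2-1>2n$ and value $-2$ on $T\smallsetminus\{1\}$. For ${}^2G_2(q)$ they satisfy $\phi(t)\geq-4$, while $\phi(1)\geq q^2-q>4n$.

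Let $H=E_8(q)$. Order the positive roots compatibly with height. Let $U_\be$ be the product of the root subgroups $X_\delta$ with $\delta>\be$, and put $V_\be=[V^{U_\be},X_\be]$. Then $[V,U]$ is the direct sum of the $120$ $U$-modules $V_\be$, and no two of these have a common constituent.

The roots $\delta$ with $\lan\delta,\be^\vee\ran=1$ form $28$ pairs $\{\delta,\be-\delta\}$. Suppose that $j$ pairs consist of positive roots. Their root subgroups generate with $X_\be$ a Heisenberg group, so each constituent of $V_\be$ has degree at least $q^j$. Each of the other pairs contains a root higher than $\be$. These roots give a subgroup of $U_\be$ of order $q^{28-j}$, over which $[V,X_\be]$ is free (see the beginning of Section \ref{secP0}). So $\dim V_\be\leq q^{j-28}\phi(1)$, and the length of $V_\be$ is at most $q^{-28}\phi(1)$. Hence $(\eta,\eta)_U\leq120q^{-56}\phi(1)^2$. Since $e\leq30$ and $n<2q^8$, Lemma \ref{green} gives $q^{32}<28800$, a contradiction.\enp

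\section{The normalizer of a long root subgroup}\label{secP0}

In Sections \ref{secP0}--\ref{secE} we prove the following statement, whose generality is needed for induction.

\begin{theo}\label{red}
Let $\GC$ be connected reductive with simply connected derived group, and let $G=\GC^\Fr$ be of type $G_2(q)$ $(q>2,\ r\neq3)$, ${}^3D_4(q)$, $F_4(q)$ $(r\neq2)$, $E^\pm_6(q)$, $E_7(q)$ or $E_8(q)$. Let $V$ be an irreducible $FG$-module with $\dim V>1$. Let $g\in G$, with $g$ semisimple if the type is ${}^3D_4(2)$. Then $\deg(g|V)=o(g)$.
\end{theo}

Put $Z=Z(G)$ and $C=\lan g\ran Z$. Let $\al_0$ be the highest root, $Z_0$ its root subgroup, $P_0=N_G(Z_0)=Q_0L_0$ and $W=Q_0/Z_0$. Then $W$ is a non-degenerate symplectic $\FF_q$-space and an irreducible $L_0$-module, on which $\al_0^\vee(t)$ acts as the scalar $t$.

Every character $\psi\neq1$ of $Z_0$ occurs in $V$, and the elements of $Q_0\smallsetminus Z_0$ have trace $0$ on $V_\psi$. So $V_\psi$ is free over each subgroup of $Q_0$ that meets $Z_0$ trivially. Applying this to another long root subgroup of $Q_0$ in place of $Z_0$, we see that an $L_0$-orbit $\Omega$ of non-trivial characters of $W$ occurs in $V$.

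\begin{lemma}\label{weil}
If $g$ is semisimple and centralizes $Z_0$, then $C$ is full on $V_\psi$ for every $\psi\neq1$.
\end{lemma}

\bp We may assume that $g\in L_0$. Let $x\in C\smallsetminus Z$, and let $\Psi$ be the component containing $\al_0$ of the root system of $C_\GC(x)$. In an irreducible root system with dual Coxeter number $h^\vee$, a long coroot takes the value $1$ on exactly $2h^\vee-4$ roots. So $\dim[W,x]=2(h^\vee(\GC)-h^\vee(\Psi))$. Hence $\dim[W,x]\geq\nu$, apart from at most $j$ elements of $C/Z$ for which it is $\nu_0$, as follows.
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
G&L_0'&o(g)\leq&\nu&\mbox{exceptional }\Psi&\nu_0&j\\ \hline
G_2&A_1&q+1&4&A_2&2&2\\
{}^3D_4&A_1(q^3)&q^3+1&8&A_2&6&q^2+q\\
F_4&C_3&q^3+1&8&B_4&4&1\\
E_6&A_5&(q^6-1)/(q-1)&12&D_5&8&q-2\\
{}^2E_6&{}^2A_5&q^5+1&12&D_5&8&q\\
E_7&D_6&q^7&16&E_6&12&2q\\
E_8&E_7&(q+1)^7&24&&&0\\ \hline
\end{array}$$
The bound for $o(g)$ comes from the exponents of the maximal tori in type $L_0'$, and $j$ comes from the center of a subgroup of type $\Psi$. With $N$ the bound for $o(g)$, each row satisfies
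$$(N-1)\bigl(jq^{-\nu_0}+(N-1-j)q^{-\nu}\bigr)<1.$$
Now apply Lemma \ref{heis}.\enp

We next bound $\widehat\Omega$. Let $d=1,2,4,8$ for types $F_4,E_6^\ep,E_7,E_8$. Then $W=\FF_q\oplus J\oplus J^*\oplus\FF_q$ with $\dim J=3d+3$. The orbit $O_1$ of highest weight vectors has length, respectively,
$$(q^4-1)(q^3+1),\quad (q^5-\ep)(q^3+1)(q^2+\ep),\quad (q^8-1)(q^5+1)(q^3+1),\quad (q^{14}-1)(q^9+1)(q^5+1).$$
Exactly $(q-1)q^{3d+3}$ vectors of $O_1$ are non-orthogonal to a given one. So if $\Omega$ corresponds to $O_1$, then $\widehat\Omega=1-q^{3d+4}/|O_1|$ on $O_1$.

Any other non-zero orbit contains a vector $(1,0,b,c)$ with $b\neq0$. Apply to it the scalars, the unipotent group isomorphic to $J$, and the semisimple part of the Levi subgroup preserving the decomposition. The orbit of $b$ under the last group has length at least $q^{2d+1}/2$, or $(q^3-1)/2$ if $d=1$. So the orbit of $(1,0,b,c)$ has length at least $q^{5d+5}/4$. For $q=2$ and $d=2$ we use the known orbit lengths on trivectors (for the unitary case see \cite{DP}):
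$$\begin{array}{lll}
\SL_6(2):&1395,\ 54684,\ 468720\ \mbox{ (singular)},&166656,\ 357120\ \mbox{ (non-singular)};\\
\SU_6(2):&891,\ 24948,\ 498960\ \mbox{ (singular)},&228096,\ 295680\ \mbox{ (non-singular)}.
\end{array}$$
Here the quadratic form is given by squaring in $Q_0$. By Lemma \ref{four}(i) we get $|\widehat\Omega|\leq\kappa$ on $W\smallsetminus\{0\}$ and, for $q=2$, $|\widehat\Omega|\leq\kappa'$ on the non-singular vectors, where
\begin{equation}\label{kappa}
\begin{array}{|c|c|c|c|c|}\hline
&F_4(q)&\mbox{type }E,\ q>2&E_6^\pm(2)&E_7(2),\ E_8(2)\\ \hline
\kappa&2q^{-3/2}&(q+1)/q^3&0.27&0.135\\
\kappa'&&&0.085&0.083\\ \hline
\end{array}
\end{equation}

\begin{lemma}\label{Worb}
Let $g$ centralize $Z_0$. Suppose that either $g$ is semisimple, or $q=r$ and $Z_0\leq\lan g\ran$. Let $\lam$ be trivial on $C\cap Z_0$. Then some $\chi\in\Omega$ agrees with $\lam$ on $C\cap Q_0$ and has stabilizer $Z\times(C\cap Q_0)$ in $C$. Consequently $N_\lam(C)V_\chi\neq0$.
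\end{lemma}

\bp Let $\bar C$ be the image of $C$ in $\GL(W)$. If $r$ is odd, then $Q_0$ has exponent $r$. So $C\cap Q_0\leq Z_0$, unless $q=2$ and $C\cap Q_0=\lan v\ran$ with $v$ non-singular.

Suppose first that $C\cap Q_0\leq Z_0$. We need a regular orbit of $\bar C$ on $\Omega$. In types $G_2$ and ${}^3D_4$, the group $\bar C$ is a cyclic subgroup of $\SL_2(q)$ or $\SL_2(q^3)$. If it is semisimple, it acts fixed-point-freely on the summand of $W$ belonging to the middle weights, of dimension $2$ or $6$. Otherwise only its subgroup of order $r$ has non-zero fixed vectors. In both cases the vectors in non-regular orbits lie in a proper subspace, whereas $\Omega$ spans $W^*$.

In the other types let $x\in\bar C$ have prime order. Then $|[W,x]|\geq q^4,q^6,q^8,q^{12}$ for $F_4,E_6^\pm,E_7,E_8$, by the table in Lemma \ref{weil} and by comparison with root elements. The proportion of $\Omega$ fixed by $x$ is at most $\kappa+|[W,x]|^{-1}$. We show that these proportions sum to less than $1$.

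For type $E$ with $q>2$, Lemma \ref{primes} bounds the sum by $2q(\kappa+q^{-6})<0.9$. For $q=2$ there are at most $4$ primes, and at most $3$ for $E_6^\pm(2)$, which suffices. For $F_4(q)$ with $q\geq5$ there are at most $q-1$ primes, since $|s|\leq q^3+1$, and $(q-1)(\kappa+q^{-4})<1$. For $F_4(3)$ the primes $2,3$ contribute less than $0.8$. At most one of $5,7,13$ divides $|\bar C|$, and an element of such an order fixes only $9$ vectors.

Now suppose that $q=2$ and $v$ is present. The proportion of $\chi$ with $\chi(v)=\lam(v)$ is at least $(1-\kappa')/2>0.457$. The space $B=[W,x]$ is orthogonal to $v$, so for $b\in B$ one of $b,b+v$ is non-singular. Hence the proportion of $\chi$ which are fixed by $x$ and satisfy $\chi(v)=\lam(v)$ is
$$\frac1{2|B|}\sum_{b\in B}\bigl(\widehat\Omega(b)+\lam(v)\widehat\Omega(b+v)\bigr)\leq\frac{\kappa+\kappa'}2+\frac1{|B|}.$$
For $E_7(2)$ and $E_8(2)$, four such terms sum to less than $0.453$. For $E_6^\pm(2)$, two of them sum to less than $0.39$. If $|\bar C|$ has three prime divisors, then they are $2,3,5$, and an element of order $5$ fixes only $16$ vectors, which adds at most $16/891$.\enp

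\section{Elements of parabolic subgroups}\label{secP}

\begin{propo}\label{parab}
Theorem {\rm \ref{red}} is true if $g$ lies in a proper parabolic subgroup of $G$.
\end{propo}

Fix $\lam$. Let $P=QL$ be a maximal parabolic subgroup containing $C$. Let $Q_i$ be the product of the root subgroups of level at least $i$, let $m$ be the level of $\al_0$, and put $A=Q_m$. Apart from $P_0$ there are three types of maximal parabolic subgroups.

\begin{enumerate}[\rm(1)]
\item {\it Linear type}: $A$ is the natural module for a factor $\SL_k(q)$ of $L$, $k\geq2$. The pairs $(k,m)$ are $(2,3)$ in all groups; $(3,4)$ in $F_4$, ${}^2E_6$, $E_7$, $E_8$; $(5,2)$ in $E_6$; $(5,3),(7,2)$ in $E_7$; and $(4,5),(5,6),(7,4),(8,3)$ in $E_8$. All non-trivial characters of $A$ occur in $V$.
\item {\it Orthogonal type}: $m=2$, and $A$ is a quadratic space of dimension $7,8,10,14$ in $F_4$, ${}^2E_6$, $E_7$, $E_8$. For some $b$, all functionals $(y,\cdot)$ with $y\neq0$ of norm $b$ occur in $V$.
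\item {\it Abelian type}: $m=1$, and $\dim A=16$ in $E_6$ or $\dim A=27$ in $E_7$.
\end{enumerate}

The $\FF_qL$-modules $Q_i/Q_{i+1}$ are irreducible, see \cite{ABS}; for $G_2$ in characteristic $2$ this is checked directly. The commutator pairing of the levels $i$ and $m-i$ is non-zero, so it has no kernel. Thus for $v\in Q_i\smallsetminus Q_{i+1}$, $i<m$, the subspace $B_v=[v,Q_{m-i}]$ of $A$ is non-zero. It is $C$-invariant if $v\in C$.

In the orthogonal type the alternating form $(y,[\cdot,\cdot])$ on $Q/A$ is given by Clifford multiplication. It is non-degenerate if $y$ is non-singular, and has half the full rank if $y\neq0$ is singular. In particular, $B_v^\perp$ is totally singular.

Put $K=C_C(A)$. Call a character $\chi\neq1$ of $A$ {\it admissible} if it occurs in $V$, has stabilizer $K$ in $C$, agrees with $\lam$ on $C\cap A$, and is non-trivial on $B_v$ for all $v\in C\cap(Q\smallsetminus A)$.

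\begin{lemma}\label{adm}
Let $P$ be of linear or orthogonal type. If $G$ has type $F_4$ and $k=3$, assume that $s$ is irreducible on $A$. If $\chi$ is admissible, then $N_\lam(C)V_\chi\neq0$.
\end{lemma}

\bp By Lemma \ref{orbit}(i) we may repeatedly replace $C$ by a stabilizer, starting with $K$.

\smallskip
(i) Let $m=2$. The group induced by $C_L(A)$ on $Q/A$ is $\SL_2(q)$ in $E_6$ and in the orthogonal type of $E_7$. It is a group of $\FF_{q^2}$-scalars of order $q+1$ in ${}^2E_6$, and $\{\pm1\}$ otherwise. Its non-trivial semisimple elements are fixed-point-free on $Q/A$. So $K/(Z\times(K\cap A))$ has order at most $\max(q+1,2r,r^2)\leq q^2$.

Let $Y/\ker\chi$ be the center of $Q/\ker\chi$. Choose a character $\chi'$ of $Y$ occurring in $V_\chi$, with stabilizer $K_1$ in $K$. By admissibility $K\cap Y\leq A$, so $K_1/(Z\times(K\cap A))$ acts faithfully on the image of $Q$ in $\GL(V_{\chi'})$. The space $Q/Y$ has dimension at least $4$. When $\SL_2(q)$ is present, $Q/Y$ is a sum of at least six natural modules. So an element of $K_1$ acting non-trivially on $Q/Y$ has commutator space of order at least $q^4$. As $(q^2-1)^2<q^4$, Lemma \ref{heis} shows that $N_\lam(K_1)V_{\chi'}\neq0$.

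\smallskip
(ii) Let $m\geq3$. Then $A_1=Q_{m-1}$ is elementary abelian. Let $\Delta$ be a $Q$-orbit of characters of $A_1$ occurring in $V_\chi$, and let $K_1$ be its stabilizer in $K$. The set $\Delta$ is a coset of the space $\Lambda$ of characters $\chi([x,\cdot])$, $x\in Q$, and $K_1$ acts on it affinely.

We may take $\chi$ to be the coordinate functional of $\al_0$. Then the weights of $\Lambda$ are the roots $\be$ of level $1$ for which $\al_0-\be$ is a root. The simple factors of $\LC$ that centralize $A$ act on $\Lambda$ as follows; in the cases not listed there are no such factors.
$$\begin{array}{|c|l|}\hline
F_4&k=2:\ A_2\mbox{ on }6;\quad k=3:\ A_1\mbox{ on }2\\
E_6^\pm&k=2:\ A_2A_2\mbox{ on }3\otimes3;\quad k=3:\ A_1(q^2)\mbox{ on }\FF_{q^2}^2\\
E_7&k=2:\ A_5\mbox{ on }15;\quad k=3:\ A_1A_3\mbox{ on }2\otimes4;\quad k=5:\ A_2\mbox{ on }3^{\oplus4}\\
E_8&k=2:\ E_6\mbox{ on }27;\quad k=3:\ D_5\mbox{ on }16;\quad k=4:\ A_4\mbox{ on }10;\\
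&k=5:\ A_2A_1\mbox{ on }3\otimes2;\quad k=7:\ A_1\mbox{ on }2^{\oplus6}\\ \hline
\end{array}$$
Every factor acts non-trivially. So an element of $\LC$ centralizing $A$ and $\Lambda$ is central in $\LC$, is trivial on level $1$, and therefore lies in $Z(\GC)$. Moreover, no element of $C_P(A)$ acts on $\Lambda$ as an $\FF_r$-transvection, except in $F_4$ with $k=3$.

If $u_0\in A_1\smallsetminus A$, let $\Delta_1$ be the set of elements of $\Delta$ with value $\lam(u_0)$ at $u_0$. By admissibility this is an affine $\FF_r$-hyperplane of $\Delta$. Otherwise put $\Delta_1=\Delta$. By Lemma \ref{quad}(i), the stabilizer $K_2$ of some $\chi'\in\Delta_1$ in $K_1$ acts trivially on $\Delta_1$.

We claim that $K_2$ is trivial on $\Lambda$. If not, it contains a transvection, so we are in $F_4$ with $k=3$, $u\notin Q$ and $u_0\in Q$. Then $s$ is scalar on level $3$ and irreducible on $A$, so it has no eigenvalue in $\FF_q$ on levels $1,2,4$. Hence a Sylow $r$-subgroup of $C_P(s)$ has order at most $q^3$, has class at most $2$, and is generated by root elements. As $r$ is odd, $u$ has order $r$, a contradiction.

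Thus $K_2\leq ZQ$. An element $v\in C\cap(Q\smallsetminus Q_2)$ acts on $\Delta$ as a non-trivial translation, since $\chi$ is non-trivial on $B_v$. So $K_2=Z\times\lan v_1\ran$ with $v_1\in Q_2$. If a power $v$ of $v_1$ has level $i\leq m-2$, then $Q_{m-i}$ centralizes $A_1$, and it contains an element whose commutator with $v$ acts on $V_{\chi'}$ as a scalar of order $r$. By Lemma \ref{orbit}(ii), $N_\lam(K_2)V_{\chi'}\neq0$.\enp

\bp[Proof of Proposition {\rm \ref{parab}}] We show that $N_\lam(C)V\neq0$. If $u_0$ is a long root element, $q=r$ and $\lam(u_0)=1$, this is Lemma \ref{Worb}. We exclude that case. So when $u_0$ is a long root element, the value $\lam(u_0)$ can be obtained by rescaling any functional which is non-zero at $u_0$.

\smallskip
(i) Suppose that $C$ lies in a parabolic subgroup $P$ of linear type, and choose $P$ with $k$ minimal. If $j=2$ or $2\leq j\leq k/2$, then the stabilizer in $P$ of a $j$-dimensional subspace of $A$ lies in a parabolic subgroup of linear type with parameter $j$. Hence the homogeneous components of $s$ on $A$ are irreducible, unless $k=2$ and $s$ is scalar on $A$. For the same reason $s$ is irreducible if $k=3$.

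If the components are irreducible, then $u$ centralizes $A$, and every non-zero invariant subspace contains a component. So a rescaled generic functional is admissible. Let $k=2$ with $s$ scalar. If $u$ is non-trivial on $A$, it suffices to make $\chi$ non-zero on the line fixed by $u$. If $u$ is trivial on $A$, note that $Q$ has exponent at most $r^2$, as $m=3$. So $\chi$ has to be non-zero on at most two subspaces of the form $B_v$ or $\FF_qu_0$, which is possible. Now apply Lemma \ref{adm}.

\smallskip
(ii) Suppose that $C$ lies in no parabolic subgroup of linear type, but lies in $P$ of orthogonal type. Then every $C$-invariant totally singular subspace of $A$, in particular every $B_v^\perp$, has dimension at most $1$.

Assume first that $u$ is non-trivial on $A$. By the Borel--Tits theorem $C$ fixes a singular line, which we take to be $Z_0$, and $u$ is trivial on $Z_0^\perp/Z_0$. So $u$ acts as a Siegel transformation of order $r$, and all its fixed vectors lie in $Z_0^\perp$. Hence $C\cap A\leq Z_0^\perp$ and $B_v\supseteq Z_0$. Choose a functional on $Z_0^\perp$ which is non-zero on $Z_0$ and on the non-trivial homogeneous components, and agrees with $\lam$ on $C\cap A$. It is the restriction of some $(y,\cdot)$, and by adding to $y$ a vector of $Z_0$ we give $y$ the norm $b$. This character is moved by $u$. An element of $\lan s\ran$ fixing it is trivial on $Z_0^\perp$, and hence on $A$. So the character is admissible.

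Assume now that $u$ is trivial on $A$. Choose an $s$-invariant non-degenerate subspace $A_0\supseteq C\cap A$ of dimension at most $2$. Choose $y_0\in A_0$ such that $(y_0,\cdot)$ agrees with $\lam$ on $C\cap A$, and is non-zero on $[A_0,s]$ if that is non-zero; take $A_0=0$ if $C\cap A=1$. By Lemma \ref{quad}(ii) there is $y_1\in A_0^\perp$, generic for $A_0^\perp$, such that $y=y_0+y_1$ has norm $b$. The space $A_0^\perp$ contains a totally singular plane, so $s$ is not scalar on it. Hence $y$ is not an eigenvector of $s$, and $y\notin B_v^\perp$. So $(y,\cdot)$ is admissible. In both cases Lemma \ref{adm} applies.

\smallskip
(iii) Let $C\leq P$ with $P$ of abelian type. Then $K=Z\times(C\cap A)$, and it suffices to find an admissible character. The non-zero orbits of $L$ on $A$ and $A^*$ have length at least $(q^8-1)(q^3+1)$ in $E_6$, and at least $(q^9-1)(q^8+q^4+1)$ in $E_7$. So Lemma \ref{four} applies with $\kappa<q^{-3}$. An element $x\in C/K$ of prime order has $|[A,x]|\geq q^4$, and $|[A,x]|\geq q^6$ if $x$ is semisimple or the type is $E_7$. There are at most $2q$ primes to consider. For $q\geq3$ we are done, as $(2q+1)\kappa+2q\cdot q^{-4}<1/q$.

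For $E_6(2)$ we have $\kappa<0.112$, there are at most three primes, and $3\kappa+2^{-4}+2\cdot2^{-6}<(1-\kappa)/2$. For $E_7(2)$ we have $\kappa<0.084$ and $4(\kappa+2^{-6})<(1-\kappa)/2$.

\smallskip
(iv) In the remaining case $C\leq P_0$, and the image of $C$ lies in no proper parabolic subgroup of $L_0$. So $u\in Q_0$. Choose a character $\psi\neq1$ of $Z_0$ which agrees with $\lam$ on $C\cap Z_0$. Its stabilizer is $K_1\times\lan u\ran$, where $K_1$ is semisimple and centralizes $Z_0$. By Lemma \ref{weil}, $N_\lam(K_1)V_\psi$ is a non-zero module for $C_{Q_0}(K_1)$. As $C_W(K_1)$ is non-degenerate and $u^r\in Z_0$, Lemma \ref{orbit}(ii) shows that $\lam(u)$ is an eigenvalue of $u$ on this module.\enp

\section{Elements of elliptic tori}\label{secE}

Here we complete the proof of Theorem \ref{red}, by induction on the rank. Suppose that $g$ lies in no proper parabolic subgroup. By the Borel--Tits theorem $g$ is regular semisimple. Let $\TC$ be the maximal torus containing it. Then $\Fr$ acts on the root lattice as $qw$, where $w$ is an automorphism of the root system without eigenvalue $1$.

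The table lists the classes of such $w$ by their characteristic polynomials, see \cite{C1}, together with the step that treats them. We write $\mathcal L(X)$ for the list of polynomials in type $X$.
$$\begin{array}{|c|l|}\hline
G_2&\Phi_2^2\ \mbox{(b)};\quad \Phi_3,\ \Phi_6\ \mbox{(h)}\\ \hline
{}^3D_4&\Phi_{12}\ \mbox{(Proposition \ref{hall})};\quad \Phi_2^2\Phi_6\ \mbox{(b)};\quad \Phi_3^2,\ \Phi_6^2\ \mbox{(h)}\\ \hline
F_4&\mathcal L({}^3D_4)\ \mbox{(a)};\quad \Phi_2^4\ \mbox{(b)};\quad \Phi_2^2\Phi_6\mbox{ of class }D_4\ \mbox{(c)};\quad \Phi_4^2,\ \Phi_2^2\Phi_4\ \mbox{(d)};\quad \Phi_8\ \mbox{(e)}\\ \hline
E_6&\Phi_3\mathcal L({}^3D_4)\ \mbox{(a)};\quad \Phi_9\ \mbox{(g)}\\ \hline
{}^2E_6&\Phi_6\mathcal L({}^3D_4)\ \mbox{(a)};\quad \Phi_2^6,\ \Phi_2^4\Phi_6\ \mbox{(b)};\quad \Phi_2^2\Phi_4^2\ \mbox{(d)};\quad \Phi_{18}\ \mbox{(g)};\quad \Phi_2^2\Phi_{10}\ \mbox{(b), (i)}\\ \hline
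E_7&\Phi_2\mathcal L({}^2E_6)\ \mbox{(a)};\quad \Phi_2\Phi_4\Phi_8\ \mbox{(d)};\quad \Phi_2\Phi_{14}\ \mbox{(f)};\quad \Phi_2\Phi_6\Phi_{10}\ \mbox{(i)}\\ \hline
E_8&\Phi_2\mathcal L(E_7),\ \Phi_3\mathcal L(E_6),\ \Phi_6\mathcal L({}^2E_6),\ \Phi_{24},\ \Phi_{12}^2,\ \Phi_4^2\Phi_{12}\ \mbox{(a)};\quad \Phi_4^4\ \mbox{(d)};\quad \Phi_8^2\ \mbox{(e)};\\
&\Phi_5^2,\ \Phi_{10}^2\ \mbox{(j)};\quad \Phi_{20}\ \mbox{(k)};\quad \Phi_{15},\ \Phi_{30}\ \mbox{(Proposition \ref{hall})}\\ \hline
\end{array}$$
The numbers of classes are $3,4,9,5,9,12,30$. In ${}^3D_4(2)$ the four tori have orders $13,27,49,9$, so \cite[Theorem 1.1]{TZ2} applies, and we exclude this group.

In each step $\XC$ is the semisimple subgroup of a $w$-stable subsystem, $X=O^{r'}(\XC^\Fr)$, and $U_X$ is a Sylow $r$-subgroup of $X$. Put $K=C_C(\XC)$, fix $\lam$, and let $V'=N_\lam(K)V$. This is a module for $H=(\TC\XC)^\Fr$. We must show that $N_\lam(C)V\neq0$. If $X$ contains a long root subgroup $Z_0$ of $G$, then Lemma \ref{weil} shows that
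\begin{equation}\label{nontriv}
V'\mbox{ has a composition factor on which }X\mbox{ acts non-trivially}.
\end{equation}
Recall also that $o(g)$ is at least the Coxeter number, because $g$ is regular.

\subsection{Exceptional subgroups}

(a) Here $X$ is ${}^3D_4(q)$, $E_6^\pm(q)$ or $E_7(q)$, as indicated in the table, or ${}^3D_4(q^2)<E_8(q)$ for $\Phi_{24}$, $\Phi_{12}^2$ and $\Phi_4^2\Phi_{12}$. By \eqref{nontriv} and induction applied to $H$, we have $\deg(g|V')=|C:K|$, as required.

\subsection{Subgroups of type $A_1$}

Let $\XC$ have mutually orthogonal roots $\pm\be_1,\ldots,\pm\be_k$, permuted transitively up to sign by $w$. Then $X$ is a central quotient of $\SL_2(q^k)$. From now on in this subsection we take roots with respect to a maximally split torus of $\TC\XC$, so that $\Fr$ permutes the $\be_i$ cyclically. This torus contains $K$.

Put $h(t)=\prod_i\be_i^\vee(t^{q^{i-1}})$. The group $[S,n]$ of Lemma \ref{rank1} contains $h(t)$ for all squares $t\in\FF_{q^k}^\times$. If $k=1$, it contains $h(t)$ for all $t$, because $\ker\be_1$ is connected. By that lemma it suffices to find such an $h=h(t)$ with
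\begin{equation}\label{crit}
(h-1)N_\lam(K)V^{U_X}\neq0.
\end{equation}
This holds if $N_\lam(K)V_\chi^{U_X}\neq0$ and $h\chi\notin K\chi$, for a linear character $\chi$ of an $r$-group normalized by $K\lan h\ran$.

\smallskip
(b) Here $w\be=-\be$ for a long root $\be$, and we take $k=1$, $U_X=Z_0$. For $\Phi_2^2\Phi_{10}$ we assume that $q\geq4$. We have $w^j=-1$ for some $j\in\{1,3,5\}$, so $o(g)$ divides $q^j+1$. By Lemma \ref{Worb} there is $\chi\in\Omega$ with $N_\lam(K)V_\chi\neq0$. The only eigenvalues in $\FF_q$ of elements of $K$ on $W$ are $\pm1$, while $h(t)$ acts as the scalar $t$. So \eqref{crit} holds if $q\geq4$.

If $q\leq3$, the lower bound for $o(g)$ leaves only $q=3$ with $\Phi_2^2\Phi_6$ or $\Phi_2^4\Phi_6$. Then $o(g)$ divides $28$, and $w=-1$ on a subsystem $A_2$. Its roots take values in $\{-1,\pm\sqrt{-1}\}$ at $g$, and cannot all take the value $-1$. Choose $\be$ with $\be(g)$ of order $4$. Then $|K:Z|$ is odd, and $h(-1)$ serves.

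\smallskip
(c) Here the type is $F_4$, $w^3=-1$, and $w=-1$ on a subsystem $A_2$ of short roots. Take $k=1$ with $\be$ in this subsystem. The cocharacter $\be^\vee$ defines a parabolic subgroup of orthogonal type, in which $U_X$ is a non-singular line of $A$. The group $K$ acts on $U_X^\perp$ through $\Omega_6^-(q)$, and $h(t)$ acts on $A$ as $t^2$. By Lemma \ref{quad}(ii) some $\chi=(y,\cdot)$ occurs, with $y\in U_X^\perp$ generic for $K$. By Lemma \ref{adm}, $N_\lam(K)V_\chi\neq0$.

Let $q\geq5$ and let $t$ generate $\FF_q^\times$. If $h(t)\chi\in K\chi$, then the scalar $t^2$ lies in $\Omega_6^-(q)$. This forces $q=5$, but $-1\notin\Omega_6^-(5)$. So \eqref{crit} holds. For $q=3$ choose $\be$ as in (b), with $|K:Z|$ odd. Then the stabilizer of $\chi$ in $K$ is $Z$. The element $h(-1)$ fixes $\chi$ and acts on $Q/A$ as $-1$, so it is not scalar on $V_\chi$. Again \eqref{crit} holds.

\smallskip
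(d) Here $w$ interchanges two orthogonal long roots up to sign, and we take $k=2$. The cocharacter $\be_1^\vee+\be_2^\vee$ defines a parabolic subgroup of orthogonal type, in which $U_X$ is an anisotropic plane of $A$. By Lemma \ref{quad}(ii) some $\chi=(y,\cdot)$ with $y\in U_X^\perp$ occurs and has stabilizer $K_0=C_K(A)$ in $K$. Let $t$ have order $q+1$. Then $t$ is a square in $\FF_{q^2}$, and $h=h(t)$ is trivial on $U_X^\perp$ but not on $U_X$. So $h\notin K_0$, and it suffices to show that $D=K_0\lan h\ran$ is full on $V_\chi$.

Let $Y$ and $\chi'$ be as in part (i) of the proof of Lemma \ref{adm}. The weights of $D$ on $Q/A$ have order dividing $q+1$. (In $E_7$ the subgroup $\SL_2$ centralizing $A$ is normalized by the elliptic torus $\TC$, so $K_0$ acts through its non-split torus.) These weights take the values $t^{\pm1}$ at $h$. All of them appear in $Q/Y$, since for singular $y$ the radical $Y/A$ is conjugate to a complement under $\Spin(U_X^\perp)$, which centralizes $D$. Each appears at least twice, since the stabilizer of $y$ in $\Spin(U_X^\perp)$ contains a group $\Spin_3$ acting through spin modules.

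Thus $D/Z$ is faithful on $Q/Y$, which is an orthogonal sum of homogeneous components of order at least $q^4$. On each component $D$ induces a fixed-point-free cyclic group of order at most $q+1$. By Lemma \ref{heis} this cyclic group is full on the corresponding tensor factor of $V_{\chi'}$. So the stabilizer of $\chi'$ in $D$ is full on $V_{\chi'}$, and $D$ is full on $V_\chi$.

\smallskip
(e) Here $w$ consists of negative $4$-cycles in $B_4$ or $D_8$, and we take $k=4$. Then $\frac12\sum\be_i$ is a long root, which we take as $\al_0$. The group $U_X$ lies in $Q_0$ and maps onto a totally isotropic $4$-space of $W$. For $\psi\neq1$, the space $V_\psi^{U_X}$ is a non-zero module for a Heisenberg group with symplectic space $W_1=U_X^\perp/U_X$. Let $t$ have odd prime order $p$ dividing $q^2+1$, so that $p\geq5$ and $h=h(t)$ centralizes $Z_0$. Put $K_1=C_K(Z_0)$ and $D=K_1\lan h\ran$. As $o(g)$ divides $q^4+1$, the group $D/Z$ is cyclic, say of order $N$.

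In $E_8$ we have $N\leq(q^4+1)(q^2+1)$ and $\dim[W_1,x]\geq24-8$ for $x\in D\smallsetminus Z$. In $F_4$ the group $K/Z$ is trivial or generated by the central involution of $\Spin_9$. So $N\leq q^2+1$, and $D/Z$ is fixed-point-free on the $4$-space $[W_1,h]$. In both cases $N\sigma<2$ in Lemma \ref{heis}, so a generator of $D/Z$ has degree at least $N-1$ on $V_\psi^{U_X}$. The ideal generated by $(h-1)N_\lam(K_1)$ has dimension $p-1>1$, so it does not annihilate this space. This gives \eqref{crit}.

\smallskip
(f) Here the type is $E_7$ and $k=7$. As $\Fr$ has no non-trivial fixed point on $Z(\TC\XC)/Z(\GC)$, we have $K=Z$. The cocharacter $\sum\be_i^\vee$ defines a parabolic subgroup of linear type with $m=2$ and $U_X\leq Q$. The seven roots $\delta$ of $A$ are half-sums of four of the $\be_i$. If $\be_j$ appears in $\delta$, then $\gamma=\delta-\be_j$ is a root, and $\gamma+\be_i$ is a root only for $i=j$. Hence $B_v=A$ for all $1\neq v\in U_X$, and each $V_\chi$ with $\chi\neq1$ is free over $U_X$. If $t$ generates the squares, then $h(t)$ moves some $\chi$, and \eqref{crit} holds.

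\subsection{Subgroups of types $A_2$ and $A_4$}

Let $X$ be a central quotient of $\SL_p^\ep(q_1)$, with $\TC^\Fr$ acting on it through a Singer torus of $\PGL_p^\ep(q_1)$. That torus induces all diagonal automorphisms of $X$. So, by Clifford's theorem, the conclusions of Lemma \ref{singer} pass to the composition factors of $V'$ for $XC$. We keep the notation $n$ and $R$ of that lemma.

\smallskip
(g) Here the type is $E_6^\ep$, $\XC$ has type $3A_2$, and $q_1=q^3$. We have $|\TC^\Fr:Z|=\Phi_9(\ep q)$. Its $3$-part is $(3,q-\ep)$, which is also the order of $Z(\TC\XC)^\Fr/Z$. So $|K:Z|$ divides $3$, and $C/K$ is a $3'$-group, hence lies in the image of $R$. It suffices to show that $V'$ is non-degenerate.

The sum of the three highest coroots of $\XC$, taken for a maximally split torus, defines a parabolic subgroup of linear type with $k=2$ and $U_X\leq Q$. The roots $\delta,\delta'$ of $A$ are the highest weights of the two $27$-dimensional summands of the adjoint module for $\XC$. For each positive root $\be$ of $\XC$, one of $\delta-\be$, $\delta'-\be$ is a root $\gamma$, and $\gamma+\be'$ is not a root for any other positive root $\be'$ of $\XC$ of the same height. So a functional $\chi$ with both coordinates non-zero is non-trivial on $B_v$ for all $1\neq v\in U_X$. Then $V_\chi$ is free over $U_X$. As $K/Z$ is fixed-point-free on $A$, the $U_X$-module $V_\chi$ embeds in $V'$.

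\smallskip
(h) Here the type is $G_2$ or ${}^3D_4$, and $\TC^\Fr/Z$ has exponent $n=q^2+\ep q+1$. The $w$-orbit of a long root spans a subsystem $A_2$, which gives $X\cong\SL_3^\ep(q)$. An element of order $3$ in $C/Z$ is not regular, so we can choose $X$ to centralize it. Then $C/K$ is a $3'$-group. If $|C:K|<n$, we are done by \eqref{nontriv} and Lemma \ref{singer}.

Otherwise $K=Z$, and we need $V$ to be non-degenerate for $X$. We may assume that $Z_0<U_X\leq Q_0$. As $U_X/Z_0$ generates the $L_0$-module $W$, some $\chi\in\Omega$ is non-trivial on it. This settles $\ep=-$. If $\ep=+$, then $U_X/Z_0$ is the sum of two lines of long root elements. The group $L_0$ is $2$-transitive on the set of such lines, and all of them but one still span $W$. So some $\chi\in\Omega$ is non-trivial on both lines.

\smallskip
(i) Here we have $\Phi_2^2\Phi_{10}$ in ${}^2E_6$ with $q\leq3$, or $\Phi_2\Phi_6\Phi_{10}$ in $E_7$. Then $-w$ has class $A_4$ or $A_4+A_2$. Take $X\cong\SU_5(q)$, unless $\ell=5$ divides $q+1$, in which case take $X\cong\SU_3(q)$. With this choice $R$ is the whole Singer torus, and it suffices to show that $V'$ is non-degenerate.

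We may assume that $Z_0<X$. We need $\chi\in\Omega$ with stabilizer $Z$ in $K$, and non-trivial on $B=(X\cap Q_0)/Z_0$. Here $|B|=q^6$, or $|B|=q^2$ and $q\geq4$. For $q\geq3$, Lemma \ref{primes} and \eqref{kappa} bound the proportion of unsuitable $\chi$ by $(2q-1)(\kappa+q^{-6})+\kappa+|B|^{-1}<1$. For $q=2$ the group $K/Z$ is a $3$-group, and the proportion is at most $2(\kappa+2^{-6})<1$.

\smallskip
(j) Here we may take $G=E_8(q)$, and $\TC^\Fr$ has exponent $n=\Phi_5(\ep q)$. The $w$-orbit of a root spans a subsystem $A_4$, whose orthogonal complement is another one. So $X=X_1\circ X_2$ with $X_i\cong\SL_5^\ep(q)$. An element of order $5$ in $C$ is not regular, and we choose $X_1$ to centralize it. It then lies in a Singer torus of $X_2$, hence in $Z(X_2)$. So $C/K$ is a $5'$-group.

Let $Z_0<X_1$, and let $y\in X_2$ be a non-central semisimple $5'$-element. By Lemma \ref{weil} the cyclic group $K\lan y\ran$ is full on $V_\psi$. So the perfect group $X_2$ acts non-trivially on $V'_\psi$, and $V'$ has a composition factor $V_1\otimes V_2$ with both $V_i$ non-trivial. The element $g$ acts on it as $g_1\otimes g_2$. We are done if both $g_i$ generate full groups. Otherwise, by Lemma \ref{singer}(i), we may assume that $g_1$ generates $R$ modulo scalars and has degree at least $|C:K|-2$. Since $g$ is regular, $g_2$ has order at least $11$ modulo scalars, so its degree is at least $9$. Now use Lemma \ref{easy}(ii).

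\smallskip
(k) By Proposition \ref{hall} we may assume that $5$ divides $\Phi_{20}(q)$. The element of order $5$ in $\TC^\Fr$ then has centralizer $X\cong\SU_5(q^2)$, and $C/K$ lies in the subgroup of index $5$ of the Singer torus. By Lemma \ref{singer} it suffices to prove \eqref{nontriv}. Let $y$ be a non-central semisimple $5'$-element of a Borel subgroup of $X$. By Proposition \ref{parab} the cyclic group $K\lan y\ran$ is full on $V$. So the perfect group $X$ acts non-trivially on $V'$.

\smallskip
This completes the proof of Theorem \ref{red}.

\section{The cases of $G_2(3^f)$ and $F_4(2^f)$}

In this section and the next, $Z(G)=1$, $C=\lan g\ran$, and $V$ is a non-trivial irreducible $FG$-module. In this section we may replace $g$ by its image under the graph automorphism.

\begin{propo}\label{g2}
Theorem {\rm \ref{main}} is true for $G=G_2(q)$, $q=3^f$.
\end{propo}

\bp The semisimple elements of $G_2(3)$ have prime power order, so by \cite[Theorem 1.1]{TZ2} we may assume that $q\geq9$. Let $a,b$ be the short and the long simple root. Then $Z(U)=Z_0\times Y$, where $Z_0=X_{3a+2b}$ and $Y=X_{2a+b}$. Let $P=N_G(Y)=QL$. Then $Z(Q)=A\times Y$ with $A=X_{3a+b}Z_0$. The group $L$ induces $\GL_2(q)$ faithfully on $A$, and $L'$ centralizes $Y$.

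\smallskip
(i) We claim that every character of $A\times Y$ which is non-trivial on $A$ occurs in $V$. Suppose first that $Y$ is trivial on $[V,Z_0]$. Then so is its $N_G(Z_0)$-conjugate $X_{a+b}$. Take a character $\xi$ of the abelian group $X_aA$ occurring in $[V,Z_0]$, and conjugate it by $x_b(c)$. The resulting character is trivial on $X_{3a+b}$ for just one $c$. Its value at $x_a(t)$ is that of the fixed additive character at $c_0t+(c_1c+c_2c^2)t^3$, where $c_2\neq0$. So it is trivial on $X_a$ for at most two values of $c$. As $q>3$, some conjugate is non-trivial on both $X_{3a+b}$ and $X_a$. This pair is conjugate to $(Z_0,Y)$, a contradiction.

By the transitivity of $L$, all characters non-trivial on both $A$ and $Y$ occur. The same statement for the other maximal parabolic subgroup gives a character of $X_{a+b}Y\times Z_0$ which is non-trivial on $Z_0$ and trivial on $Y$. The claim follows.

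\smallskip
(ii) Suppose that $C\leq P$ and $C\cap Q\leq Z(Q)$. Choose a functional on $A$ with stabilizer $C\cap Q$, non-zero at $u_0$ if $u_0\in A$. By rescaling it and choosing its extension to $Y$, we make it agree with $\lam$ on $C\cap Q$. Now (i) and Lemma \ref{orbit}(i) apply.

Up to automorphisms this covers the semisimple elements of parabolic subgroups and the elements of $Z(U)$. It covers the elements of $U\smallsetminus U'$, since we may assume that such an element is outside $Q$, and its cube lies in $Z(U)$. It also covers the case $s\neq1\neq u$. Indeed, then $g$ centralizes an involution, and $u=u_1u_2$ with $u_1,u_2$ in the long and the short subgroup $\SL_2(q)$ of its centralizer. We may assume that $1\neq u_2\in Y$, and then $C\leq P$ and $C\cap Q\leq Y$.

If $g\in U'\smallsetminus Z(U)$, then $|g|=3$ and $1\neq[g,U]\leq Z(U)$, so Lemma \ref{orbit}(ii) applies.

\smallskip
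(iii) Let $g$ lie in no parabolic subgroup. The tori of order $q^2\pm q+1$ are treated as in step (h), with $K=1$; the spanning properties of $Q_0/Z_0$ used there still hold. For the torus of order $(q+1)^2$ take $X\cong\SL_2(q)$ with $U_X=Y$. Then $K$ lies in a non-split torus of $L'$, and $h(t)$ acts on $A$ as $t^3$. A character non-trivial on $A$ and trivial on $Y$ gives \eqref{crit} for $t\neq\pm1$.\enp

\begin{propo}\label{f4}
Theorem {\rm \ref{main}} is true for $G=F_4(q)$, $q=2^f$.
\end{propo}

\bp Let $Y$ be a short root subgroup, $P=N_G(Y)=QL$ and $A=Z(Q)$. Then $L\cong\Sp_6(q)\times C_{q-1}$ acts faithfully on $\bar A=A/Y$, which is the natural module for $\Sp_6(q)$. The group $Q/Y$ is elementary abelian, and $Q/A$ is the $8$-dimensional spin module, with a non-degenerate commutator form. The extensions to $A$ of a character $\psi\neq1$ of $Y$ correspond to the quadratic forms on $\bar A$ with the given polarization. They form two orbits under $\Sp_6(q)$, and at least one of these occurs in $V$.

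Such a quadratic form has a singular vector, so the character is trivial on some long root subgroup of $A$. The image of this statement under the graph automorphism shows that $V^Y\neq V^A$. Hence all non-trivial characters of $\bar A$ occur in $V$.

In (i)--(iii) we assume that $C\leq P$. Put $C\cap Q=\lan v\ran$, and let $t$ be the involution in the image of $C$ in $L$, if there is one.

\smallskip
(i) Suppose that $v\in A$ and $\lam$ is trivial on $C\cap Y$. We look for a character of $\bar A$ with value $\lam(v)$ at $v$, which is non-trivial on $[\bar A,t]$ and on the non-trivial homogeneous components of $s$. It exists unless $q=2$, $v\notin Y$, $\lam(v)=1$ and $[\bar A,t]=\lan vY\ran$.

In that case $t$ is a transvection. It is not a square in $\Sp_6(2)$, so $u^2=v$; moreover $|s|\in\{1,3,5\}$. At least $12$ characters $\chi$ of $A$ that are non-trivial on $Y$ and trivial at $v$ occur in $V$. If $s\neq1$, it fixes at most $8$ of them. So we can choose $\chi$ with stabilizer $\lan v\ran$ or $\lan u\ran$. In the second case $u$ acts on $V_\chi$ as a non-scalar involution, since it is non-trivial on $Q/A$. In both cases Lemma \ref{orbit}(i) applies.

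\smallskip
(ii) Suppose that $C\cap A\leq Y$ and that some $\psi\neq1$ agrees with $\lam$ on $C\cap Y$. Choose an extension $\chi$ of $\psi$ which occurs in $V$ and is moved by $t$. Its stabilizer is $\lan s_1\ran\times\lan v\ran$, with $s_1$ conjugate to a semisimple element of $\Sp_6(q)$. We check that $(N-1)\sigma<1$ in Lemma \ref{heis} for $s_1$ acting on $Q/A$.

In the tori of order $q^3\pm1$ the data are those of the row ${}^3D_4$ in Lemma \ref{weil}. The tori of order $(q^2+1)(q\pm1)$ are fixed-point-free, and $N\leq q^4$. The other tori have exponent dividing $q^2-1$, and non-trivial elements have commutator space of order at least $q^4$. So $\lan s_1\ran$ is full on $V_\chi$, and we finish as in part (iv) of the proof of Proposition \ref{parab}.

\smallskip
(iii) There remains the case where $q=2$, $|v|=4$ and $\lam(v^2)=1$. The stabilizer of $vA$ in $L$ is $G_2(2)$, and it contains the image of $C$. Put $M=G_2(2)'$. We claim that $M$ fixes none of the $64$ elements of $vA/Y$. Otherwise $M$ centralizes an element of order $4$. This element commutes with an element of order $7$, so it lies in a subsystem subgroup $\SL_3(2)$, and its centralizer has order $2^{18}\cdot21$ \cite{Sh1}. This is not divisible by $|M|$.

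So the orbit $O$ of $vY$ under $M$ has length at least $28$. As $M$ is transitive on the $63$ non-trivial characters of $\bar A$, Parseval's identity shows that a character of $Q/Y$ non-trivial on $A$ has mean of absolute value at most $1/7$ on $O$. Take an $L$-orbit of such characters occurring in $V$. The proportion with value $\lam(v)$ at $v$ is at least $3/7$. Elements of $G_2(2)$ of order $2,3,7$ fix at most $15,3,0$ non-trivial characters of $\bar A$. Since $18/63<3/7$, some character has stabilizer $\lan v\ran$ and value $\lam(v)$.

\smallskip
(iv) Suppose that $g$ lies in a parabolic subgroup, but in no image of $P$ under an automorphism. Then its image in a Levi subgroup of type $A_1A_2$ is irreducible in both factors. So $s$ has no eigenvalue in $\FF_q$ on the composition factors of the unipotent radical, and $g$ is semisimple. It lies in a maximal torus whose Weyl group element has order $6$.

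Every maximal torus whose Weyl group element has order divisible by $3$ lies, up to the graph automorphism, in ${}^3D_4(q)$. So Theorem \ref{red} settles this case, and all elliptic tori except those of types $\Phi_2^4$, $\Phi_4^2$, $\Phi_2^2\Phi_4$ and $\Phi_8$.

\smallskip
(v) The first three of these tori have no regular elements if $q=2$, so let $q\geq4$. Take $X\cong\SL_2(q)$ with $U_X=Y$ for $\Phi_2^4$, and $X\cong\SL_2(q^2)$ with $U_X<A$, as in step (d), for the other two. The group $K$ has order prime to $q-1$ and is faithful on $A/YU_X$. For $1\neq t\in\FF_q^\times$, the element $h(t)$ acts on this space as $t^2$. A generic character of $A/YU_X$ gives \eqref{crit}.

For $\Phi_8$ take $X\cong\SL_2(q^4)$ as in step (e) and apply the graph automorphism. Then $K=1$, $U_X\leq Q$ and $U_X\cap A=1$. So $V_\chi$ is free over $U_X$ whenever $\chi$ is non-trivial on $Y$. The group $L$ is faithful on the set of such $\chi$ occurring in $V$. So any $h(t)\neq1$ moves one of them, and \eqref{crit} holds.\enp

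\section{The Suzuki and Ree groups}

\subsection{Groups ${}^2B_2(q)$ and ${}^2G_2(q)$}

\begin{lemma}\label{szree}
Theorem {\rm \ref{main}} is true for ${}^2B_2(q)$, $q\geq8$, and ${}^2G_2(q)$, $q\geq27$.
\end{lemma}

\bp We use the structure of the Borel subgroup $UT_0$ given in \cite{Su,W}. The torus $T_0$ permutes the non-trivial characters $\psi$ of $Z(U)$ regularly. So all of them occur, and $T_0$ is full on $V$.

Let $g\in U$. As $q>r$, the case $g\in Z(U)$ is clear. Otherwise $g^r\in Z(U)$, and the commutators $[g,x]$ lying in $Z(U)$ include a subgroup of order at least $q/2>r$. Choose $\psi$ non-trivial on this subgroup, with value $\lam(g^r)$ at $g^r$, and apply Lemma \ref{orbit}(ii). An element of order $6$ in ${}^2G_2(q)$ is treated in the same way, since its involution moves every $\psi$.

By Proposition \ref{hall} only the torus of order $q+1$ in ${}^2G_2(q)$ remains. It lies in $H=\lan i\ran\times X$, with $i$ an involution and $X\cong\PSL_2(q)$. We may assume that $U_XT_0$ is a Borel subgroup of $H$, where $U_X\leq U'$ and $U_X\cap Z(U)=1$. Then $V_\psi$ is free over $U_X$, and $T_0$ is regular on the $\psi$. So \eqref{crit} holds.\enp

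\subsection{Groups ${}^2F_4(q)$}

Let $G={}^2F_4(q)$, $q\geq8$. We write $U=U_1U_2\cdots U_{12}$ as in Shinoda \cite{Sh2}. The facts below come from the commutator relations and the lists of tori and centralizers in that paper.

Put $Y=U_{12}$, $A=U_8\cdots U_{12}$, $S=U_5U_{12}$ and $Q=U_3\cdots U_{12}$. Then $P=N_G(Y)=QL$ with $L\cong{}^2B_2(q)\times C_{q-1}$. The group $U_1U_2$ is a Sylow $2$-subgroup of $L'$, and $S$ is a Sylow $2$-subgroup of a second Suzuki group, which centralizes $L'$. The groups $A$ and $Q/A$ are abelian, $A/Y$ is the natural $L'$-module, $[Q,L']=Q$, and $Z(L)$ is fixed-point-free on $Q$. We have $C_P(A)=SA$, and $[v,Q]Y=A$ for $v\in S\smallsetminus Y$.

The group $Q/SA$ permutes regularly the $q^4$ extensions to $A$ of a non-trivial character of $Y$. Hence every character of $A$ non-trivial on $Y$ occurs in $V$, and $[V,Y]$ is free over $U_3U_4U_8U_9$. Conjugating by the Weyl group, we see that
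\begin{equation}\label{free}
[V,U_{11}]\mbox{ is free over }U_{12},\qquad [V,U_2]\mbox{ is free over }U_6U_7U_{10}U_{11}.
\end{equation}
The next lemma completes the proof of Proposition \ref{hall}. It includes the case left open in \cite{TZ2}.

\begin{lemma}\label{2f4T}
The tori of order $n=q^2+q+1\pm(q+1)\sqrt{2q}$ are full on $V$.
\end{lemma}

\bp We bound $(\eta,\eta)_U/\phi(1)^2$ in Lemma \ref{green} by adding the contributions of the four $U$-modules $[V,Y]$, $V^Y/V^A$, $V^A/V^Q$ and $V^Q/V^U$.

The constituents of $[V,Y]$ have degree at least $q^4$, so this module contributes at most $q^{-8}$.

The $L$-orbits of non-trivial characters of $A/Y$ correspond to an ovoid and its complement, and have length greater than $(q-1)q^2$. In each orbit the proportion trivial on $U_{11}$ is at most $(q+1)/(q^2+1)\leq1/4$. So \eqref{free} gives $\dim V^Y/V^A\leq\frac43q^{-1}\phi(1)$. The $Q$-constituents of this module are free over $S/Y$, so they have degree at least $q$. The contribution is therefore at most $\frac{16}9q^{-6}/(q-1)$.

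No non-trivial character of $Q/A$ is fixed by $L'$, so their $L$-orbits also have length greater than $(q-1)q^2$. An involution of ${}^2B_2(q)$ fixes a proportion at most $1/q$ of the points in a non-trivial transitive action \cite[Theorem 1]{LLS}. So the fixed space of $U_2$ on $V^A/V^Q$ has relative dimension at most $2/q\leq1/4$. By \eqref{free}, $\dim V^A/V^Q\leq\frac43q^{-2}\phi(1)$. The contribution is again at most $\frac{16}9q^{-6}/(q-1)$.

The group $L'$ is generated by two conjugates of $U_2$. So $U_2$ fixes at most half of each non-trivial $L'$-composition factor of $V^Q$. By \eqref{free}, $\dim V^Q/V^U\leq2q^{-4}\phi(1)$, which contributes at most $4q^{-8}$.

The total is less than $5q^{-7}$. If the torus is not full, Lemma \ref{green} with $e=12$ gives $q^7(q-1)^2<60n^3$. This is false for $q=8$, where $n\leq109$, and for $q\geq32$, where $n<1.3q^2$.\enp

\begin{propo}\label{2f4}
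Theorem {\rm \ref{main}} is true for $G={}^2F_4(q)$, $q\geq8$.
\end{propo}

\bp (i) Let $C\leq P$, and put $C_C(A)=\lan v\ran$. If $v\notin A$, let $B_1=[v,S]$, a subgroup of index $2$ in $Y$; otherwise let $B_1=Y$. If $C/\lan v\ran$ has an involution $t$, let $B_2=[A,t]$, which has order at least $q$. By Lemma \ref{orbit} it suffices to find a character of $A$ which agrees with $\lam$ on $C\cap A$ and is non-trivial on $B_1$, on $B_2$, and on each non-trivial homogeneous $\FF_2\lan s\ran$-component.

If $s$ does not centralize $B_i$, we impose the condition for $B_i$ in a non-trivial component; two such conditions can always be met. Among the characters of $C_A(s)$ with the prescribed value, each remaining condition excludes at most a quarter if that value is $-1$. Otherwise each excludes at most a half, and both exclude the trivial character. So a suitable character exists.

\smallskip
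(ii) Let $C$ lie in the other maximal parabolic subgroup $P_1=Q_1L_1$, but in no conjugate of $P$. The group $L_1\cong\GL_2(q)$ acts naturally on $A_1=Z(Q_1)=U_{11}U_{12}$. The element $s$ is irreducible on $A_1$, and $u\in Q_1$. So a character $\chi\neq1$ of $A_1$ has stabilizer $\lan u\ran$. As $[x,Q_1]=A_1$ for $1\neq x\in U_{10}$, all characters of $U_{10}$ occur in $V_\chi$.

If $u\neq1$, we may assume that $s\in L_1'$, and $C_G(s)$ is $C_{q+1}\times\SL_2(q)$ or $\SU_3(q)$. Then $E=C_{Q_1}(s)$ is a Sylow $2$-subgroup of $C_G(s)$, with center $U_{10}$. Either $u\in U_{10}$, or $u^2\in U_{10}=[u,E]$ and Lemma \ref{orbit}(ii) applies.

\smallskip
(iii) Let $g$ lie in no parabolic subgroup. By Lemma \ref{2f4T} we need only consider the tori of order $(q\pm\sqrt{2q}+1)^2$, $q^2+1$, $(q+1)^2$ and $q^2-q+1$.

The tori of order $(q\pm\sqrt{2q}+1)^2$ and $q^2+1$ lie in ${}^2B_2(q)\times{}^2B_2(q)$. As $L'$ is non-trivial on $[V,Y]$, this product has a composition factor on which both factors are non-trivial. The whole torus is full on it, by Proposition \ref{hall}.

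The torus of order $(q+1)^2$ lies in $X\times L_1'$, where $X\cong\SL_2(q)$ has Borel subgroup $U_{10}Z(L_1)$. The group $K\times Z(L_1)$, with $K=C\cap L_1'$, is semiregular on the characters $\chi\neq1$ of $A_1$, and $V_\chi^{U_{10}}\neq0$. So \eqref{crit} holds.

The torus of order $q^2-q+1$ lies in $X\cong\SU_3(q)$, where $3\mid(q+1)$. Here $K=C\cap Z(X)$, and $C/K$ lies in the subgroup of index $3$ of the Singer torus. Parts (i) and (ii), applied to the product of $K$ with an involution of $X$, give \eqref{nontriv}. Now use Lemma \ref{singer}.\enp

\bp[Proof of Theorem {\rm \ref{main}}] The Suzuki and Ree groups are covered by Lemma \ref{szree} and Proposition \ref{2f4}, the groups $G_2(3^f)$ and $F_4(2^f)$ by Propositions \ref{g2} and \ref{f4}, and all other groups by Theorem \ref{red}.\enp

\end{document}
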